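\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Elliptic Gromov-Witten Invariants Of Fano Manifolds\\
Are Not Determined By Quantum Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

When the quantum cohomology of a smooth projective variety $V$ is semisimple,
it determines the Gromov-Witten invariants of $V$ in every genus. This was
proved by Dubrovin and Zhang in genus 1 \cite{DZ} and by Teleman \cite{Te},
following Givental \cite{Gi2}, in general. The main purpose of this paper is
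to show that no such reconstruction exists for Fano manifolds, even in
genus 1.

Let $F_{g}^{s}$ be the genus-$g$ potential on the small phase space and let
$E^{k}$ be the $k$-th quantum power of the Euler vector field. Without
assuming semisimplicity, Liu \cite{L} showed that the genus-1 Virasoro
constraints are equivalent to the equations
\begin{equation} \label{eqn:Vir}
 E^{k} F_{1}^{s} = \phi_{k}, \qquad k \geq 0,
\end{equation}
where the $\phi_{k}$ are explicit genus-0 functions. These constraints were
recently proved on the ambient cohomology of Fano complete intersections
\cite{GZZ}. Proofs in all genera have been announced for complete
intersections \cite{OA} and for all smooth projective varieties \cite{LW}.
We do not use these results. Our concern is how much such equations can
determine.

For Calabi-Yau threefolds, Aspinwall and Morrison \cite{AM} pointed out that
genus-0 data need not determine genus-1 data. The expectation for Fano
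manifolds was different. Tian conjectured that their quantum cohomology is
always semisimple. This fails because semisimplicity forces $h^{p,q}=0$ for
$p \neq q$ \cite{HMT}, but that obstruction does not prevent reconstruction.
For example, Hu \cite{Hu} reconstructed all genus-1 invariants of cubic
hypersurfaces of dimension different from 4. In \cite{L}, Liu also proposed a
weaker form of Tian's conjecture, namely that every Fano manifold has
{\it non-degenerate} quantum cohomology (see Section~\ref{sec:deg}).

\begin{defi}
A {\bf genus-0 symmetry} of $V$ is a graded ring automorphism of
$H^{*}(V, \CC)$ which is the identity on $H^{2}(V, \CC)$, and which preserves
the Hodge decomposition, the Chern classes, and all genus-0 descendant
invariants.
\end{defi}
Any quantity determined by the genus-0 theory and these classical data is
invariant under genus-0 symmetries.

Fix a general 3-dimensional linear system $\Pi$ of quadric surfaces in
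$\PP^{3}$. Let $G$ be the Grassmannian of lines in $\PP^{3}$, and put
\[ X := \{ (\ell, Q) \in G \times \Pi \mid \ell \subset Q \}. \]
This is a smooth rational Fano fourfold whose rational cohomology is spanned
by algebraic cycles. Its derived category was studied by Kuznetsov \cite{Ku}.
Ten members of $\Pi$ are pairs of planes, and the lines on them form planes
$P_{i}^{\pm} \subset X$, $1 \leq i \leq 10$. Let $A$ be the class of a line in
any of these planes, and let
\[ W := \Big\{ \sum_{i} a_{i} [P_{i}^{+}] \, \Big| \, \sum_{i} a_{i} = 0 \Big\}
   \subset H^{4}(X, \CC). \]
The intersection form on $W$ is $\sum a_{i}^{2}$. The orthogonal group $O(W)$
acts on $H^{*}(X, \CC)$, trivially on the orthogonal complement of $W$.
In Sections~\ref{sec:g0} and \ref{sec:g1}, we will prove the following

\begin{thm} \label{thm:main}
Every element of $O(W) \cong O(9, \CC)$ is a genus-0 symmetry of $X$. On the
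other hand, for $\gamma = \sum_{i} a_{i} [P_{i}^{+}] \in W$,
\begin{equation} \label{eqn:cubic}
 \left< \gamma \, \gamma \, \gamma \right>_{1, 3A} = 2 \sum_{i=1}^{10} a_{i}^{3}.
\end{equation}
Only finitely many elements of $O(W)$ preserve the genus-1 invariants.
\end{thm}

\begin{cor} \label{cor:main}
In every dimension $d \geq 4$, there is a Fano manifold whose Gromov-Witten
theory belongs to a 36-dimensional family of cohomological field theories
with the same genus-0 part and the same degree-0 part, but with different
genus-1 potentials. These theories satisfy the same tautological relations,
divisor equations and Virasoro constraints.
\end{cor}

We also determine exactly when the genus-1 universal equations have a unique
solution. By \cite{Pe}, the tautological relations in genus 1 reduce to the
topological recursion relation and Getzler's equation \cite{Ge}.
In Section~\ref{sec:iff}, we will prove

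\begin{thm} \label{thm:iff}
Near a generic point of the small phase space of any $V$, Getzler's equation
and equations (\ref{eqn:Vir}) determine a solution up to an additive constant
if and only if the quantum powers of $E$ span the tangent space.
\end{thm}

Finally, in Section~\ref{sec:deg}, we show that the weaker form of Tian's
conjecture is false. We also see there that non-degeneracy would not have
been enough for reconstruction.

\begin{thm} \label{thm:deg}
The quantum cohomology of $X$ is non-degenerate, while that of the Fano
manifold $X \times \PP^{1}$ is degenerate. Every smooth Fano hypersurface of
odd dimension and degree at least 4 has degenerate quantum cohomology.
\end{thm}

Theorem~\ref{thm:main} has one limitation which should be stated. The symmetry
$-1 \in O(W)$ changes the sign of (\ref{eqn:cubic}) and is defined over $\QQ$,
but we do not claim that it preserves the integral lattice. Nor do we
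construct two different Fano manifolds with the same genus-0 theory. The
theorem excludes every reconstruction from the Frobenius manifold and the
Chern classes. It leaves open a reconstruction which also uses the integral
cohomology.

\section{Preliminaries}

\subsection{Notation and Getzler's equation}

Cohomology has complex coefficients, and the small phase space is the even
part of $H^{*}(V)$. We write $\bullet$ for the quantum product, $\gamma_{1}$
for its identity, and $v^{k}$ for the $k$-th quantum power of a vector field
$v$. Local statements at a generic point refer to a small open set if
$F_{0}^{s}$ converges. Otherwise they refer to the formal neighborhood of a
geometric generic point, and the proofs are the same.

Getzler's equation has the form $G_{0} + G_{1}(F_{1}^{s}) = 0$. Here $G_{0}$ is
a symmetric 4-tensor built from genus-0 data, and $G_{1}(h)$ is a symmetric
4-tensor which depends linearly on the function $h$. By
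\cite[Proposition 2.1]{L},
\begin{equation} \label{eqn:G1}
 \frac{1}{24} \, G_{1}(h)(v,v,v,v) =
 3 v^{2}(v^{2} h) - 4 v (v^{3} h) - 6 \left( [v^{2}, v] \bullet v \right) h.
\end{equation}
We will also use the identities of Hertling and Manin \cite{HM},
\begin{equation} \label{eqn:HM}
 {\rm Lie}_{a \bullet b}(\bullet) =
 a \bullet {\rm Lie}_{b}(\bullet) + b \bullet {\rm Lie}_{a}(\bullet), \qquad
 {\rm Lie}_{\gamma_{1}}(\bullet) = 0, \qquad {\rm Lie}_{E}(\bullet) = \bullet.
\end{equation}

\subsection{Localization in genus 0 and genus 1} \label{sec:loc}

We recall the virtual localization formula \cite{GP} in the form needed below.
Suppose that a torus acts on a smooth variety, and that all stable maps under
consideration lie in a projective subset with finitely many fixed points and
invariant curves. The fixed loci are indexed by graphs $\Gamma$. Vertices lie
over fixed points and carry a genus. Edges lie over invariant curves and carry
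a degree. A graph contributes $1/|{\rm Aut} \, \Gamma|$ times the product of
the following factors.

\medskip \noindent
{\it Edges.} An edge $f$ of degree $d$ gives
$e(H^{1}(f^{*}T)) / \big( d \, e(H^{0}(f^{*}T)^{\rm mov}) \big)$.

\medskip \noindent
{\it Vertices.} At a vertex of valence $n$, let $x_{j}$ be the degree of the
$j$-th edge divided by the tangent weight of the corresponding invariant curve.
Put $s = \sum_{j} x_{j}$. Let $e$ be the product of the weights of the tangent
space, and let $e'$ be their elementary symmetric function of one degree less.
A genus-0 vertex gives
\[ e^{n-1} \, x_{1} \cdots x_{n} \, s^{n-3}. \]
A genus-1 vertex gives this expression multiplied by
\begin{equation} \label{eqn:ratio}
 r = \frac{1}{24} \left( e \, s^{3-n} R_{n} - e' s^{2} \right),
 \qquad
 R_{n} := 24 \int_{\overline{\mathcal M}_{1,n}} \prod_{j} \frac{1}{1 - x_{j} \psi_{j}}.
\end{equation}
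If $\sigma_{k}$ is the $k$-th elementary symmetric function of the $x_{j}$, then
\[ R_{1} = s, \qquad R_{2} = s^{2} - \sigma_{2}, \qquad
   R_{3} = s^{3} - \sigma_{2} s - \sigma_{3}. \]

\noindent
{\it Insertions.} By the string equation, summing over the positions of a
marked point with primary insertion $\varphi$ gives the factor
$\sum \varphi(p) \, s$. The sum is over all vertices, and $p$ is the fixed
point below the vertex.

\section{The geometry of $X$} \label{sec:X}

Let $U$ be the tautological rank 2 bundle on $G$. Let $H$ and $H'$ be the
hyperplane classes of $G$ and $\Pi$. The variety $X$ is the zero locus of a
general section of the globally generated bundle
$\Sym^{2} U^{*} \boxtimes \OO(1)$. It is therefore a smooth fourfold, and
$-K_{X} = H + H'$ is ample.

Restricting quadrics to lines gives a bundle map
$\OO^{4} \rightarrow \Sym^{2} U^{*}$ on $G$. It has rank 2 along a smooth
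surface $Z$ and rank 3 elsewhere. The projection $\pi: X \rightarrow G$ is the
blowup along $Z$, and its exceptional divisor $D$ has class $3H - H'$. The
surface $Z$ is the Reye congruence of $\Pi$, which is an Enriques surface
(see \cite{Co} and \cite{Ku}). In particular $c_{1}(Z) = 0$ in rational
cohomology and $b_{2}(Z) = 10$. We have
\begin{equation} \label{eqn:blowup}
 H^{*}(X) = H^{*}(G) \oplus H^{*-2}(Z),
\end{equation}
where a class on $Z$ is pulled back to $D$ and pushed forward to $X$.
Thus $b_{4}(X) = 12$.

The fiber of the second projection $\rho: X \rightarrow \Pi$ over $Q$ is the
scheme of lines on $Q$. As a set, it consists of two smooth conics if $Q$ has
rank 4, and of one smooth conic if $Q$ has rank 3. Quadrics of rank at most 2
form a variety of codimension 3 and degree 10. So $\Pi$ meets this variety
transversally at ten quadrics of rank 2. The corresponding fibers are
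$P_{i}^{+} \cup P_{i}^{-}$, where the two planes meet at one point. The class
$A$ is characterized by $H \cdot A = 1$ and $H' \cdot A = 0$.

Let $x, y, z, w$ be coordinates on $\PP^{3}$ and let $M$ be the span of $z$
and $w$. Define
\[ X_{0} := \{ (\ell, q) \in G \times \Sym^{2} M \mid (xy + q)|_{\ell} = 0 \}. \]
The fiber of $X_{0}$ over $q=0$ is $P^{+} \cup P^{-}$, where $P^{+}$ consists
of the lines in $\{x=0\}$ and $P^{-}$ of the lines in $\{y=0\}$.

\begin{lem} \label{lem:model}
The formal neighborhood of $P_{i}^{+} \cup P_{i}^{-}$ in $X$ is isomorphic to
that of $P^{+} \cup P^{-}$ in $X_{0}$. The two planes meet transversally, and
each has normal bundle $\OO(-1) \otimes M$.
\end{lem}
{\bf Proof}:
Choose coordinates in which the $i$-th quadric of rank 2 is $xy$. Nearby
quadratic forms remain non-degenerate on the subspace $z=w=0$. Splitting off
this subspace by a linear change of coordinates, which depends formally on the
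point of $\Pi$, we bring them to the form $xy + q(z,w)$. The rank is 2 exactly
when $q=0$. By transversality, the coefficients of $q$ are formal coordinates
on $\Pi$. This proves the first statement. The two planes already meet
transversally in $G$, so they do in $X_{0}$.

The normal bundle of $P^{+}$ in $G \times \Sym^{2} M$ is
$U^{*} \oplus \Sym^{2} M$. Its normal bundle in $X_{0}$ is the rank 2 kernel
of $(\alpha, q) \mapsto (y \alpha + q)|_{\ell}$. Suppose $\ell$ is defined in
the plane $x=0$ by $cy + m = 0$ with $m \in M$. Then
$m' \mapsto (c \, m'|_{\ell}, \, m m')$ maps $M$ injectively into this kernel.
The map is linear in $(c, m)$, so it identifies the normal bundle with
$\OO(-1) \otimes M$. The same argument applies to $P^{-}$. $\Box$

\begin{lem} \label{lem:W}
We have $P_{i}^{+} \cdot P_{j}^{\pm} = \delta_{ij}$. Under (\ref{eqn:blowup}),
the space $W$ is the orthogonal complement $H^{\perp}$ of $H$ in $H^{2}(Z)$.
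\end{lem}
{\bf Proof}:
The intersection numbers follow from Lemma~\ref{lem:model}, since
$c_{2}(\OO(-1)^{\oplus 2}) = 1$. In particular $\dim W = 9$. The image of
$H^{\perp}$ in $H^{4}(X)$ is the orthogonal complement of the 3-dimensional
space $\pi^{*} H^{4}(G) \oplus \CC \, HD$. All the planes $P_{i}^{+}$ have the
same class in $G$, and $HD \cdot P_{i}^{+} = 3$. Hence $W$ lies in this
complement, which also has dimension 9. $\Box$

\section{Symmetries of the genus-0 invariants} \label{sec:g0}

The genus-0 theory of a blowup can be reconstructed from the genus-0 theories
of the ambient variety and the center, together with classical data (see
\cite{MP}, \cite{HLR} and \cite{Ir}). We check here that this reconstruction
respects $O(W)$.

\begin{pro} \label{pro:g0}
Every element of $O(W)$ is a genus-0 symmetry of $X$.
\end{pro}
{\bf Proof}:
The form on $W$ is the negative of the form on $H^{\perp} \subset H^{2}(Z)$.
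So $O(W)$ acts on $H^{*}(Z)$ by ring automorphisms which fix $H^{0}(Z)$, $H$
and $H^{4}(Z)$. Let $i: Z \rightarrow G$ be the inclusion and let $N$ be its
normal bundle. The action fixes the image of $i^{*}$ and leaves $i_{*}$
unchanged. It fixes the Chern classes of $Z$ and of $N$, since $c_{1}(Z) = 0$
and $c_{1}(N) = 4H$. It therefore extends to the cohomology rings of $X$ and of
\[ D = \PP(N), \qquad Y = \PP(N \oplus \OO), \qquad Y' = \PP_{D}(\OO(D) \oplus \OO). \]
The extension fixes the Chern classes of $X$ and the class of the diagonal of
$D$. On $H^{*}(X)$ it is the action defined in the introduction.

We first show that the genus-0 relative invariants of $(Y, D)$ and $(Y', D)$
are $O(W)$-invariant. Both pairs are fiber bundles over $Z$. The space of
unpointed rational curves in any nonzero class on $Z$ has expected dimension
$-1$. So $Z$ has no non-constant holomorphic spheres for a generic tame almost
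complex structure, and only fiber classes contribute. For a fiber class, the
moduli space is a bundle over $Z$ associated with $N$. Its obstruction theory
is the fiberwise one, because $H^{1}(C, \OO_{C}) = 0$ in genus 0. Each
invariant is therefore the integral over $Z$ of the product of the inserted
classes from $H^{*}(Z)$ with a polynomial in the Chern classes of $N$.
Such an integral is $O(W)$-invariant.

Next, degenerate $G$ to $X \cup_{D} Y$. We use the following result of Hu, Li
and Ruan \cite[Section 5]{HLR}. Consider the relative invariants of $(X, D)$
whose interior insertions are pulled back from $G$. To each of them one
associates an absolute invariant of $G$, in which the relative conditions are
replaced by descendants of classes $i_{*} \delta$ with $\delta \in H^{*}(Z)$.
The degeneration formula for these absolute invariants is a lower triangular
system with nonzero diagonal entries, and its coefficients are relative
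invariants of $(Y, D)$.

For a connected genus-0 invariant, every component occurring in this formula
has genus 0. The absolute invariants are $O(W)$-invariant because $i_{*}$ is
unchanged, and the coefficients are invariant by the previous step. By
induction along the triangular system, these genus-0 relative invariants of
$(X, D)$ are $O(W)$-invariant.

Finally, degenerate $X$ to $X \cup_{D} Y'$. By (\ref{eqn:blowup}), every class
on $X$ is the sum of a class pulled back from $G$ and a class supported on $D$.
The latter can be specialized to the zero section of $Y'$. The degeneration
formula then expresses each genus-0 primary invariant of $X$ through the
relative invariants already considered and the diagonal of $D$. Hence it is
$O(W)$-invariant. The same holds for descendants by the genus-0 topological
recursion relation. $\Box$

\section{A genus-1 invariant} \label{sec:g1}

A stable map of class $3A$ has its image in a fiber of $\rho$. Since its degree
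is odd, this fiber is one of the $P_{i}^{+} \cup P_{i}^{-}$. Let
$\varphi \in H^{4}(P^{+} \cup P^{-})$ be the class which restricts to the point
class on both planes. By Lemma~\ref{lem:W}, the restriction of
$\gamma = \sum a_{i} [P_{i}^{+}]$ to the $i$-th fiber is $a_{i} \varphi$.
Lemma~\ref{lem:model} now gives
\begin{equation} \label{eqn:local}
 \left< \gamma \, \gamma \, \gamma \right>_{1, 3A} = c \sum_{i} a_{i}^{3},
\end{equation}
where $c$ is the genus-1 invariant of $X_{0}$ with three insertions of
$\varphi$, summed over all curve classes of $H$-degree 3. The moduli space
defining $c$ is proper, since all these maps have image in $P^{+} \cup P^{-}$.

\begin{pro} \label{pro:c}
$c = 2$.
\end{pro}
{\bf Proof}:
The torus which rescales $x, y, z, w$ acts on $X_{0}$. Let $p_{0}$ be the point
$P^{+} \cap P^{-}$. For suitable independent characters $u, v, \epsilon$, the
tangent weights at $p_{0}$ are $u, v$ along $P^{+}$ and
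$\epsilon - u, \, \epsilon - v$ along $P^{-}$. Let
$p_{1}^{+}, p_{2}^{+}, p_{1}^{-}, p_{2}^{-}$ be the other fixed points on the
corresponding four invariant lines. By Lemma~\ref{lem:model}, the weights at
$p_{1}^{+}$ are
\[ -u, \ v-u \quad \mbox{along } P^{+}, \qquad
   \epsilon, \ \epsilon + u - v \quad \mbox{normal to } P^{+}. \]
The weights at $p_{2}^{+}$ are obtained by interchanging $u$ and $v$. Those at
$p_{j}^{-}$ are obtained by replacing $(u, v)$ with
$(\epsilon - u, \epsilon - v)$.

We use three different equivariant lifts of $\varphi$. For $j = 1, 2$, let
$\varphi_{j}$ restrict to the class of $p_{j}^{\pm}$ on $P^{\pm}$. Let
$\varphi_{0}$ restrict to $[p_{0}]$ on $P^{+}$, and to
$[p_{0}] + uv - (\epsilon - u)(\epsilon - v)$ on $P^{-}$. The two restrictions
agree at $p_{0}$. We apply the formula of Section~\ref{sec:loc} and let
$\epsilon \rightarrow 0$. Because of $\varphi_{1}$ and $\varphi_{2}$, a graph
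contributes only if it has a vertex over one of $p_{1}^{\pm}$ and a vertex over
one of $p_{2}^{\pm}$.

We first show that only stars centered over $p_{0}$ survive in the limit.
A vertex of valence $n$ which does not lie over $p_{0}$ gives a factor
divisible by $\epsilon^{n-1}$. A pole at $\epsilon = 0$ can only come from a
bivalent genus-0 vertex over $p_{0}$ whose two edges have equal degree and
lead to $p_{j}^{+}$ and $p_{j}^{-}$ for the same $j$. The pole is simple. Since
the total degree is 3, both edges have degree 1 and there is one more edge.
This edge is attached over $p_{j}^{+}$ or $p_{j}^{-}$, which cancels the pole,
and it must lead to one of $p_{3-j}^{\pm}$. The graph then has only one vertex
over $p_{0}$, at which $s$ is divisible by $\epsilon$. So the factor of
$\varphi_{0}$ tends to zero, and so does the contribution.

All other graphs are regular at $\epsilon = 0$. They vanish there unless every
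vertex which does not lie over $p_{0}$ is a leaf. Such a graph is a star
centered over $p_{0}$, and exactly one of its vertices has genus 1.

Now set $\epsilon = 0$. A leaf over $p_{1}^{\pm}$ whose edge has degree $d$
adds $\pm d(v-u)$ to the factor of $\varphi_{1}$. Similarly, a leaf over
$p_{2}^{\pm}$ adds $\pm d(u-v)$ to the factor of $\varphi_{2}$. Hence a star
with leaves over both $p_{j}^{+}$ and $p_{j}^{-}$ contributes zero. Up to
interchanging the two planes and the two indices, there remain the following
stars, where $\theta = \pm 1$:
\begin{itemize}
\item $\Gamma_{1}^{\theta}$ has two edges of degree 1 to $p_{1}^{+}$ and one
edge of degree 1 to $p_{2}^{\theta}$. It has two automorphisms.
\item $\Gamma_{2}^{\theta}$ has one edge of degree 2 to $p_{1}^{+}$ and one
edge of degree 1 to $p_{2}^{\theta}$.
\end{itemize}
Let $m(\Gamma)$ be the contribution of $\Gamma$ when all vertices are given
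genus 0. Let $r(\Gamma)$ be the sum of (\ref{eqn:ratio}) over the vertices.
The total genus-1 contribution of $\Gamma$ is $m(\Gamma) \, r(\Gamma)$.

The three kinds of edges, each multiplied by the factor of its genus-0 leaf,
give
\[ \frac{1}{uv(v-u)} \ \ (p_{1}^{+}, \, d=1), \qquad
   \frac{1}{2u^{2}v(u-v)} \ \ (p_{1}^{+}, \, d=2), \qquad
   \frac{\theta}{uv(u-v)} \ \ (p_{2}^{\theta}). \]
At the center, $e = u^{2}v^{2}$, $e' = 0$ and $s = 2/u + \theta/v$. For both
stars, the factors of $\varphi_{0}$, $\varphi_{1}$, $\varphi_{2}$ are $uvs$,
$2(v-u)$ and $\theta(u-v)$. Multiplying, we obtain
\[ m(\Gamma_{1}^{\theta}) = - \frac{u + 2 \theta v}{u(u-v)}, \qquad
   m(\Gamma_{2}^{\theta}) = - \frac{2 \theta}{u}. \]
At $p_{1}^{+}$ we have $e = 0$ and $e' = u(u-v)^{2}$. So a leaf there has
$24 r = -d^{2}(u-v)^{2}/u$. In the same way, the leaf over $p_{2}^{\theta}$ has
$24 r = -\theta (u-v)^{2}/v$. At the centers of $\Gamma_{1}^{\theta}$ and
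$\Gamma_{2}^{\theta}$, the values of $24 r$ are respectively
\[ \frac{6v^{2}}{u} + 6 \theta v + 4u + \frac{\theta u^{2}}{v}, \qquad
   \frac{8v^{2}}{u} + 8 \theta v + 4u + \frac{\theta u^{2}}{v}. \]
Therefore
\begin{align*}
 24 \, r(\Gamma_{1}^{\theta}) &= \frac{4v^{2}}{u} + (4 + 5\theta) v + (2 + 2\theta) u, \\
 24 \, r(\Gamma_{2}^{\theta}) &= \frac{4v^{2}}{u} + (8 + 7\theta) v + 2 \theta u.
\end{align*}
The sum of the contributions of $\Gamma_{1}^{\theta}$ and $\Gamma_{2}^{\theta}$
is then
\[ - \frac{8u + 43v}{24(u-v)} \quad \mbox{for } \theta = 1, \qquad
   \frac{7v - 4u}{24(u-v)} \quad \mbox{for } \theta = -1. \]
Adding the expressions with $u$ and $v$ interchanged gives $35/24$ and
$-11/24$. Interchanging the two planes replaces $(u,v)$ by $(-u,-v)$ and gives
the same numbers. Hence $c = 2(35 - 11)/24 = 2$. $\Box$

\medskip \noindent
{\bf Proof of Theorem~\ref{thm:main}}:
The first statement is Proposition~\ref{pro:g0}. Formula (\ref{eqn:cubic})
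follows from (\ref{eqn:local}) and Proposition~\ref{pro:c}.

The forms $\sum a_{i}^{2}$ and $\sum a_{i}^{3}$ define a commutative product on
$W$, namely coordinatewise multiplication followed by orthogonal projection to
$W$. An element of $O(W)$ which preserves (\ref{eqn:cubic}) permutes the
idempotents of this product. A vector is idempotent if and only if
$a_{i}^{2} - a_{i}$ is independent of $i$. This means that $k$ of its
coordinates equal some $\alpha$ and the others equal $1 - \alpha$. The
condition $\sum a_{i} = 0$ becomes $(10 - 2k)\alpha = 10 - k$. So there are
finitely many idempotents, and those with $k=1$ span $W$. The stabilizer of
(\ref{eqn:cubic}) is therefore finite. $\Box$

\medskip \noindent
{\bf Proof of Corollary~\ref{cor:main}}:
Let $V = X \times \PP^{d-4}$. By the product formula \cite{Be}, $O(W)$ acts by
genus-0 symmetries of $V$. The genus-1 invariant of $V$ in class $(3A, 0)$ with
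three insertions of $\gamma$ is (\ref{eqn:cubic}) multiplied by
$\chi(\PP^{d-4})$. So the $O(W)$-orbit of the Gromov-Witten theory of $V$ has
dimension $\dim O(9) = 36$, and so does the orbit of its genus-1 potential.
The degree-0 theory and the equations listed in the corollary depend only on
the cup product, the intersection form, the Hodge grading, the divisor classes
and the Chern classes. All of these are preserved by $O(W)$. $\Box$

\section{A necessary and sufficient condition for uniqueness in genus 1}
\label{sec:iff}

The difference $h$ of two solutions of Getzler's equation and (\ref{eqn:Vir})
satisfies the linear system
\begin{equation} \label{eqn:hom}
 G_{1}(h) = 0, \qquad E^{k} h = 0 \quad (k \geq 0).
\end{equation}
Conversely, any solution of (\ref{eqn:hom}) can be added to a given solution.
So Theorem~\ref{thm:iff} asks when (\ref{eqn:hom}) has only constant solutions.

Near a generic point, the quantum cohomology is a product of local algebras of
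constant dimensions. Fix one factor. Let $\chi$ be its character, regarded as a
1-form, and let $\mm = \ker \chi$ be the corresponding maximal ideal of the
whole algebra. Define
\[ {\mathcal D}_{\chi} := \mm^{2} + {\rm span}\{\gamma_{1}, E\}. \]
Since the point is generic, $\mm^{2}$ and ${\mathcal D}_{\chi}$ have constant
rank.

\begin{lem} \label{lem:int}
We have $\chi = du$, where $u = \chi(E)$. The distribution ${\mathcal D}_{\chi}$
is integrable.
\end{lem}
{\bf Proof}:
Let $C$ be the matrix valued 1-form $v \mapsto v \bullet$. It is closed in flat
coordinates. Let $P$ be the projection onto the chosen factor. Then
${\rm tr}(PC)$ is a nonzero constant multiple of $\chi$. Since $dP$ is
off-diagonal and $C$ is block diagonal with respect to $P$, we have
$d \, {\rm tr}(PC) = {\rm tr}(dP \wedge C) = 0$. So $\chi$ is closed, and
$[\mm, \mm] \subset \mm$.

By (\ref{eqn:HM}), the flows of $\gamma_{1}$ and $E$ preserve the product up to
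scale. They therefore preserve $\mm$ and $\mm^{2}$. Since
$[\gamma_{1}, E] = \gamma_{1}$ and $\chi(\gamma_{1}) = 1$, this gives
${\rm Lie}_{E} \, \chi = \chi$, that is, $du = \chi$.

For sections $a, b, c, d$ of $\mm$, the first identity in (\ref{eqn:HM}) reads
\begin{align*}
 [a \bullet b, \, c \bullet d] = {} & [a \bullet b, c] \bullet d
   + c \bullet [a \bullet b, d] \\
 & + a \bullet {\rm Lie}_{b}(\bullet)(c,d)
   + b \bullet {\rm Lie}_{a}(\bullet)(c,d).
\end{align*}
Every term on the right lies in $\mm^{2}$, because $\mm$ is an ideal closed
under brackets. Hence $\mm^{2}$ is integrable, and so is
${\mathcal D}_{\chi}$. $\Box$

\begin{lem} \label{lem:sol}
Every function $h$ which is constant along ${\mathcal D}_{\chi}$ satisfies
(\ref{eqn:hom}).
\end{lem}
{\bf Proof}:
Since $dh$ vanishes on $\gamma_{1}$ and on $\mm^{2}$,
\begin{equation} \label{eqn:der}
 (v \bullet w) h =  \chi(v) \, wh + \chi(w) \, vh
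\end{equation}
for all vector fields $v$ and $w$. Together with $Eh = 0$, this gives
$E^{k} h = 0$ for all $k$.

Put $a = vu$ and $b = vh$. Then $v^{2} u = a^{2}$, $v^{2} h = 2ab$ and
$v^{3} h = 3a^{2}b$. For $w = [v^{2}, v]$ we get
\[ wu = v^{2}(a) - v(a^{2}), \qquad wh = v^{2}(b) - 2 v(ab). \]
By (\ref{eqn:der}), the right hand side of (\ref{eqn:G1}) is
\begin{align*}
 & 6 v^{2}(ab) - 12 v(a^{2}b) - 6 b \, (wu) - 6 a \, (wh) \\
 & \qquad = -12 v(a^{2}b) + 6 b \, v(a^{2}) + 12 a \, v(ab) = 0.
\end{align*}
Since $G_{1}(h)$ is a symmetric tensor, it vanishes. $\Box$

\medskip \noindent
{\bf Proof of Theorem~\ref{thm:iff}}:
If the $E^{k}$ span the tangent space, every solution of (\ref{eqn:hom}) is
constant.

Conversely, suppose that every solution is constant. By Lemmas~\ref{lem:int}
and \ref{lem:sol}, ${\mathcal D}_{\chi}$ is the whole tangent bundle for every
$\chi$. Then $\mm / \mm^{2}$ is spanned by $E - u \gamma_{1}$. By Nakayama's
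lemma, $E$ generates each local factor. The eigenvalues $u$ belonging to
different factors have different differentials, so they are distinct at a
generic point. Hence $E$ generates the whole algebra. $\Box$

\begin{rem} {\rm
The proof shows that the failure of uniqueness is never finite dimensional.
If the powers of $E$ do not span, one can add to $F_{1}^{s}$ an arbitrary
function on the leaf space of some ${\mathcal D}_{\chi}$, and this leaf space
has positive dimension.}
\end{rem}

\section{Fano manifolds with degenerate quantum cohomology} \label{sec:deg}

Let $p(x) = x^{n+1} - \sum_{i=0}^{n} f_{i} x^{i}$ be the minimal polynomial of
$E$ at a generic point, and put $Z_{k} = \sum_{i} (E^{k} f_{i}) E^{i}$.
Following \cite[Definition 0.4]{L}, the quantum cohomology is called
non-degenerate if, at generic points, some $E^{m}$ with $m \geq 1$ lies in the
span of $\gamma_{1}$ and the $Z_{k}$. By \cite[Lemma 6.1 and Remark 6.5]{L},
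\begin{equation} \label{eqn:Zk}
 Z_{k} = E^{k} \bullet p'(E).
\end{equation}

\begin{lem} \label{lem:crit}
The quantum cohomology is non-degenerate if and only if, at generic points, $p$
has at most one multiple root and this root has multiplicity 2.
\end{lem}
{\bf Proof}:
By (\ref{eqn:Zk}), non-degeneracy means that some $x^{m}$ with $m \geq 1$ is
congruent to a constant modulo $\gcd(p, p')$. If the degree of this divisor is
at most 1, we can take $m=1$. Otherwise it has either a multiple root $u$ or
two distinct roots $u$ and $u'$. The congruence then requires $m u^{m-1} = 0$
or $u^{m} = (u')^{m}$ respectively. Translation along $\gamma_{1}$ adds an
arbitrary constant to all the roots, so neither equation holds at generic
points. $\Box$

\medskip \noindent
{\bf Proof of Theorem~\ref{thm:deg}}:
We use the decomposition theorems of Iritani \cite{Ir} and of Iritani and Koto
\cite{IK}. After an extension of the coefficient ring and an invertible change
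of parameters, the big quantum cohomology of a blowup along a center of
codimension 2 is the product of those of the ambient variety and the center.
In the same sense, that of $V \times \PP^{1}$ is the product of two copies of
that of $V$. Both decompositions respect the Euler vector fields.

The quantum cohomology of $G$ is generically semisimple. That of $Z$ is its
ordinary cohomology, and its Euler vector field is
$t \gamma_{1} - t' [{\rm pt}]$, where $t$ and $t'$ are the coordinates on
$H^{0}(Z)$ and $H^{4}(Z)$. The minimal polynomial of this field is generically
$(x-t)^{2}$. By Lemma~\ref{lem:int}, different factors have different
eigenvalues at generic points. So $p$ has exactly one double root for $X$ and
exactly two for $X \times \PP^{1}$, the other roots being simple. The first
statement follows from Lemma~\ref{lem:crit}.

Now let $V \subset \PP^{n+1}$ be a smooth hypersurface of odd dimension $n$ and
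degree $\delta$, with $4 \leq \delta \leq n+1$. Its even cohomology has
dimension $n+1$. At the origin of the small phase space, $E$ is a nonzero
multiple of the hyperplane class $H$, and it generates the even quantum
cohomology. By \cite{Gi1}, the relation is
\[ \tilde{H}^{n+1} = \delta^{\delta} q \, \tilde{H}^{\delta - 1}, \]
where $\tilde{H} = H$ if $\delta \leq n$, and $\tilde{H} = H + \delta! \, q$ if
$\delta = n+1$. So $p$ has a root of multiplicity $\delta - 1 \geq 3$ at the
origin.

Equation (\ref{eqn:Zk}) says that the derivative of $p$ along $E^{k}$ is
congruent to $-x^{k} p'$ modulo $p$. This is the variation of $p$ obtained by
moving each root $u$ with velocity $u^{k}$. Hence the flow of $E^{k}$ preserves
the multiplicities of the roots. Near the origin the $E^{k}$ span the tangent
space, so the multiplicities are constant there. By Lemma~\ref{lem:crit}, the
quantum cohomology of $V$ is degenerate. $\Box$

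\end{document}
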